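\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}
\begin{center}

{\bf SCALE-INDEPENDENT BOUNDS ON THE LIGHT SEA IN THE QUANTUM STATISTICAL APPROACH TO PARTON DISTRIBUTIONS}

\vskip 1.0cm
{\bf Abstract}
\end{center}

We prove that the statistical parton distributions obey $0<\bar d-\bar u<\Delta\bar u-\Delta\bar d$ at every $x$ and every $Q^2\ge Q_0^2$ under next-to-leading order evolution, for all parameters allowed by the valence and axial sum rules. We bound the ratio of the two asymmetries uniformly in $Q^2$, and show that their near equality in earlier fits comes with too small an axial charge. The sign of $\Delta\bar u$ alone is not preserved by the evolution.

\vspace{7.2mm}
The statistical parton distribution functions (PDF) of Bourrely, Buccella and Soffer \cite{bbs}, reviewed in Ref.~\cite{soffer}, rest on the following ingredients:
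\begin{itemize}
\item At the input scale $Q_0^2$, a quark $q=u,d$ of helicity $h=\pm$ has the density $q_h=\varphi(X_q^h,x)+D(x)$, and the antiquark of opposite helicity has $\bar q_{-h}=\bar\varphi(X_q^h,x)+D(x)$, where
\begin{equation}
\varphi(X,x)=\frac{A\,X\,x^{b-1}}{e^{(x-X)/\bar x}+1},\qquad
\bar\varphi(X,x)=\frac{\bar A\,X^{-1}x^{\bar b-1}}{e^{(x+X)/\bar x}+1}.
\label{input}
\end{equation}
The constants $A,\bar A,b,\bar b$, the temperature $\bar x$ and the potentials $X_q^h$ are positive.
\item The diffractive term $D$ is common to all flavors and helicities, so it cancels from all the differences studied here. As usual, $q=q_++q_-$ and $\Delta q=q_+-q_-$.
\item There are four potentials. We label them $X_1=X_d^+$, $X_2=X_u^-$, $X_3=X_d^-$, $X_4=X_u^+$, and write $\varphi_i=\varphi(X_i,x)$, $\bar\varphi_i=\bar\varphi(X_i,x)$.
\item The valence numbers are 2 for $u$ and 1 for $d$. For the axial charges $g_q=\int_0^1(\Delta q+\Delta\bar q)\,dx$, experiment gives $g_A=g_u-g_d=1.275$ \cite{pdg} and $g_u+g_d\simeq0.4$.
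\end{itemize}
The characteristic predictions of this approach are $\bar d>\bar u$, $\Delta\bar u>0>\Delta\bar d$ and $\Delta\bar u-\Delta\bar d\simeq\bar d-\bar u$. They are derived at $Q_0^2$, and have been carried to other scales numerically, one fit at a time \cite{bbs,bs15,bonvini,b26}. In a related model, Bhalerao \cite{bhalerao} deduced $0<\bar d-\bar u<\Delta\bar u-\Delta\bar d$ at the input scale from the sum rules, and checked it numerically up to $6500~\mbox{GeV}^2$. A larger polarized asymmetry is also expected at large $N_c$ \cite{diakonov}. The most recent statistical fit \cite{b26} displays the opposite ordering.

The idea that positive kernels preserve inequalities between PDF is well known \cite{bst}, and at next-to-leading order (NLO) the signs of the kernels have been surveyed numerically \cite{blt,cc}. For the sea one must control the quark--antiquark kernel, which generates a flavor asymmetry by itself \cite{rs} and has no leading-order term to dominate it. We establish the required signs analytically and derive four results, (A)--(D) below. We perform no fit and no numerical evolution: the numbers we derive come from closed formulas and published parameters. By NLO evolution we mean the exact solution of the two-loop $\overline{\rm MS}$ equations, with two-loop running, $\alpha_s(Q_0^2)\le1$ and $3\le n_f\le6$, the PDF being continuous at the flavor thresholds.\\

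We begin with the evolution of the four flavor asymmetries
\[
V=u-d,\qquad W=\bar d-\bar u,\qquad \tilde V=\Delta u-\Delta d,\qquad \tilde W=\Delta\bar u-\Delta\bar d .
\]
Gluon and pure-singlet terms cancel in each of them. Let $t=\ln Q^2$ and $a=\alpha_s/2\pi$, and denote the non-singlet kernels by $P=P^V_{qq}$ and $K=-P^V_{q\bar q}$. The polarized ones are $\Delta P^V_{qq}=P$ and $\Delta P^V_{q\bar q}=K$ \cite{pol}. Hence $(V,W)$ and $(\tilde V,\tilde W)$ solve the {\it same} linear system,
\begin{equation}
\partial_tV=P\otimes V+K\otimes W,\qquad \partial_tW=P\otimes W+K\otimes V,
\label{system}
\end{equation}
where $\otimes$ is the Mellin convolution. Put $\ell=-\ln x$, $\ell'=-\ln(1-x)$ and $p=(1+x^2)/(1-x)$. For $0<x<1$ one has \cite{cfp} $P=\frac43a(p+aB)$ and $K=\frac29a^2k$, with
\begin{align}
B={}&\tfrac43\left[\left(\tfrac32\ell-2\ell\ell'\right)p+\tfrac12(3+7x)\ell-\tfrac12(1+x)\ell^2-5(1-x)\right]\nonumber\\
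&+3\left[\left(\tfrac12\ell^2-\tfrac{11}6\ell+\tfrac{67}{18}-\tfrac{\pi^2}6\right)p-(1+x)\ell+\tfrac{20}3(1-x)\right]\nonumber\\
&+n_f\left[\left(\tfrac13\ell-\tfrac59\right)p-\tfrac23(1-x)\right],\\
k={}&2\,\frac{1+x^2}{1+x}\,S_2-2(1+x)\ell+4(1-x).
\end{align}
Here
\[
S_2=\int_{x/(1+x)}^{1/(1+x)}\frac{dz}z\ln\frac{1-z}z=\int_0^\ell s\tanh\frac s2\,ds ,
\]
the second form following by differentiation. We claim that
\begin{equation}
P(x)>0,\qquad 0<k(x)\le\ln^2x\qquad(0<x<1).
\label{signs}
\end{equation}

In $B$, the terms proportional to $1-x$ have a positive sum. The terms linear in $\ell$ without a factor $p$ add up to $(\frac53x-1)\ell\ge-\ell p$. We also have $1+x\le p$, and $\ell\le(1-x)/\sqrt x$ gives $\ell\ell'\le\sqrt{x(1-x)}\le\frac12$. Therefore
\[
\frac Bp\ge\frac56\ell^2-\Big(\frac92-\frac{n_f}3\Big)\ell+\frac{59}6-\frac{\pi^2}2-\frac{5n_f}9 .
\]
For $n_f=3,4,5,6$ the minima of this quadratic are about $-0.44$, $-0.33$, $-0.29$, $-0.31$. So $P\ge\frac43ap(1-a/2)>0$.

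For $k$, write $k=2H(1+x^2)/(1+x)$ and $c=\cosh\ell$. Then $H=S_2-\ell(1+1/c)+2\tanh\ell$ vanishes at $\ell=0$, and
\[
\frac{dH}{d\ell}=\frac{c-1}{c^2}\left[\frac{\ell}{\sinh\ell}\,(c^2+c+1)-(c+2)\right].
\]
Comparing Taylor coefficients gives $\sinh\ell/\ell<(c+2)/3$. The bracket thus exceeds $(2c+1)(c-1)/(c+2)>0$, so $k>0$. Finally $(1+x)\ell\ge2(1-x)$ implies $k\le2S_2\le\ell^2$. This proves (\ref{signs}).

The combinations $V\pm W$ evolve with $P\pm K$, and convolutions commute. With a subscript 0 for the input, the solution of (\ref{system}) is
\begin{equation}
V=U\otimes({\cal C}\otimes V_0+{\cal S}\otimes W_0),\qquad
W=U\otimes({\cal C}\otimes W_0+{\cal S}\otimes V_0).
\label{solution}
\end{equation}
Here $U$ is the evolution operator of $P$ alone, while ${\cal C}=\cosh(\eta k)$ and ${\cal S}=\sinh(\eta k)$ are series in convolution powers, all of whose terms are positive. Since $da/dt\le-\frac72a^2$, their parameter is bounded at all scales:
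\begin{equation}
\eta=\frac29\int_{t_0}^ta^2dt'\le\eta_\infty=\frac{2\alpha_s(Q_0^2)}{63\pi}.
\end{equation}
With $\hat f(N)=\int_0^1x^{N-1}f\,dx$ and $\nu(z)=\int_{t_0}^tP(z,t')dt'\ge0$, we have
\[
\hat U(N)=\hat U(1)\exp\int_0^1\nu(z)\,(z^{N-1}-1)\,dz,\qquad \hat U(1)>0 .
\]
As $(1-z)\nu$ is integrable, this is the L\'evy--Khintchine form of the transform of a positive measure on $(0,1]$ \cite{feller}. Moreover $\nu=O(1/(1-z))$ near $z=1$, so $\hat U(N)$ falls at most like a power of $N$. Hence $U$ has weight in every interval $(x,1]$, for otherwise $\hat U$ would fall exponentially. Eq.~(\ref{solution}) now yields a comparison principle: {\it if both components of a solution of (\ref{system}) are positive (or non-negative) on $[x,1)$ at $Q_0^2$, they remain so at all $Q^2\ge Q_0^2$.}\\

Our first result involves no fitted parameter.

\medskip\noindent
{\bf (A)} {\it Let the input (\ref{input}) satisfy the valence sum rules, $g_A>1$ and $|g_u+g_d|<1$. Then at NLO, for all $0<x<1$ and $Q^2\ge Q_0^2$,}
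\begin{equation}
0<\bar d-\bar u<\Delta\bar u-\Delta\bar d,\qquad 0<u-d<\Delta u-\Delta d .
\label{main}
\end{equation}

At the input scale we follow the argument of Ref.~\cite{bhalerao}. As $\varphi$ increases and $\bar\varphi$ decreases with $X$, the function $n(X)=\int_0^1(\varphi-\bar\varphi)dx$ is strictly increasing. The sum rules fix its values,
\begin{equation}
n(X_1)=\frac{1+g_d}2,\quad n(X_2)=\frac{2-g_u}2,\quad n(X_3)=\frac{1-g_d}2,\quad n(X_4)=\frac{2+g_u}2,
\label{charges}
\end{equation}
so the hypotheses give $X_1<X_2<X_3<X_4$. Consequently the four functions
\begin{align*}
V_0&=(\varphi_4-\varphi_3)+(\varphi_2-\varphi_1),&\tilde V_0-V_0&=2(\varphi_3-\varphi_2),\\
W_0&=(\bar\varphi_1-\bar\varphi_2)+(\bar\varphi_3-\bar\varphi_4),&\tilde W_0-W_0&=2(\bar\varphi_2-\bar\varphi_3)
\end{align*}
are positive. The comparison principle, applied to $(V,W)$ and to $(\tilde V-V,\tilde W-W)$, proves (A). Only the monotonicity of $\varphi$ and $\bar\varphi$ in $X$ was used, so (A) also holds for other statistical profiles with this property.\\

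We next make (\ref{main}) quantitative, in terms of
\[
R=\frac{\Delta u-\Delta d}{u-d},\qquad \bar R=\frac{\Delta\bar u-\Delta\bar d}{\bar d-\bar u}.
\]

\noindent
{\bf (B)} {\it If at $Q_0^2$ one has $V,W>0$ and $R_-\le R,\bar R\le R_+$ on $[x,1)$, the same bounds hold there at all $Q^2\ge Q_0^2$. In particular, for all $0<x<1$ and $Q^2\ge Q_0^2$,}
\begin{equation}
\begin{aligned}
1.014&<R,\bar R<1.045\qquad\mbox{for the fit of Ref.~\cite{bbs}},\\
1.006&<R,\bar R<1.025\qquad\mbox{for the central fit of Ref.~\cite{bs15}}.
\end{aligned}
\label{bands}
\end{equation}

The first assertion is the comparison principle for $(\tilde V-R_-V,\tilde W-R_-W)$ and $(R_+V-\tilde V,R_+W-\tilde W)$. For the second, note that at the input scale $R=(1+\epsilon)/(1-\epsilon)$ and $\bar R=(1+\bar\epsilon)/(1-\bar\epsilon)$, where
\begin{equation}
\epsilon=\frac{\varphi_3-\varphi_2}{\varphi_4-\varphi_1},\qquad
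\bar\epsilon=\frac{\bar\varphi_2-\bar\varphi_3}{\bar\varphi_1-\bar\varphi_4}.
\end{equation}
Put $Z=e^{x/\bar x}$, $\tau_i=e^{-X_i/\bar x}$, $m_{ij}=(X_j\tau_i-X_i\tau_j)/(X_j-X_i)$ and $\epsilon_0=(X_3-X_2)/(X_4-X_1)$. Reduction to common denominators gives
\begin{align*}
\frac\epsilon{\epsilon_0}&=\frac{(1+m_{23}Z)(1+\tau_1Z)(1+\tau_4Z)}{(1+m_{14}Z)(1+\tau_2Z)(1+\tau_3Z)},\\
\frac{\bar\epsilon}{\epsilon_0}&=\frac{X_1X_4\,(m_{23}+\tau_2\tau_3/Z)(1+\tau_1/Z)(1+\tau_4/Z)}{X_2X_3\,(m_{14}+\tau_1\tau_4/Z)(1+\tau_2/Z)(1+\tau_3/Z)} .
\end{align*}
The first is a quotient of cubics in $Z$ with positive coefficients, so it lies between the extreme ratios of corresponding coefficients. The second is such a quotient in $1/Z\le1$. By summation by parts, it lies between the extreme ratios of the partial sums of the coefficients. In order of increasing degree, these ratios are:
\begin{center}
\begin{tabular}{lll}
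\hline
&Ref.~\cite{bbs}&Ref.~\cite{bs15}\\
\hline
$\bar x$&0.09907&0.090\\
$X_1,\ X_2$&0.22775, 0.29766&0.245, 0.307\\
$X_3,\ X_4$&0.30174, 0.46128&0.309, 0.475\\
$\epsilon_0$&0.01747&0.00870\\
ratios for $\epsilon/\epsilon_0$&1, 1.067, 1.083, 0.418&1, 1.100, 1.103, 0.349\\
ratios for $\bar\epsilon/\epsilon_0$&1.210, 1.231, 1.231, 1.231&1.359, 1.372, 1.372, 1.372\\
\hline
\end{tabular}
\end{center}
Thus $\epsilon$ and $\bar\epsilon$ lie in $(0.0073,0.0216)$ for the first fit and in $(0.0030,0.0120)$ for the second, which gives (\ref{bands}).

These bounds expose a difficulty. Since $\int_0^1(V+W)dx=1$ and $\int_0^1(\tilde V+\tilde W)dx=g_A$, the axial charge is a weighted mean of $R$ and $\bar R$. The two sets of potentials therefore imply $g_A<1.045$ and $g_A<1.025$, for any $A,\bar A,b,\bar b$ satisfying the valence rules. The first moments listed in Ref.~\cite{bbs} add up to $g_A=1.058$, which shows the same deficit; the small excess over our bound corresponds to a valence normalization off by a few percent. We cannot reconcile the value $1.23\pm0.03$ quoted in Ref.~\cite{bs15} with its printed potentials. A tension with the Bjorken sum rule was already noticed in an early form of the model \cite{early}.

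The fit of Ref.~\cite{b26} gives $u$ and $d$ different normalizations, so it lies outside (\ref{input}), but it has the same defect. Its printed values are $A_u=1.8004$, $A_d=1.9924$, $\bar A_u=\bar A_d$, $b=0.4629$, $X_2=0.3517$, and neither $d$ potential exceeds $0.3263$. Hence $\varphi_3<1.027\varphi_2$ and $\bar\varphi_3>\bar\varphi_2$, and the valence rules give
\[
g_A-1=2\int_0^1(\varphi_3-\varphi_2+\bar\varphi_2-\bar\varphi_3)\,dx<0.054\,A_uX_2/b<0.08 .
\]
The reversed ordering found there thus comes from parameters that miss the measured axial charge.\\

One can also determine what the approach predicts once $g_A$ is imposed. Consider the region
\begin{equation}
X_1\ge2\bar x,\qquad X_3\le X_1+\bar x,\qquad X_4\ge X_1+2\bar x .
\label{region}
\end{equation}
It contains both fits in the table, and lets $X_3-X_2$ grow to more than twenty times its fitted value. Define also
\begin{equation}
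\theta(x)=\eta_\infty\sup_{x\le x'<1}\frac{(k\otimes V_0)(x')}{W_0(x')},
\end{equation}
which involves only the unpolarized input.

\medskip\noindent
{\bf (C)} {\it Under the hypotheses of (A), with $g_A\ge1.275$ and potentials in the region (\ref{region}), one has $\bar R(x,Q_0^2)>1.17$ for all $x$, and}
\begin{equation}
\bar R(x,Q^2)>1+\frac{0.17}{1+\theta(x)}\qquad\mbox{\it for all }Q^2\ge Q_0^2 .
\label{lower}
\end{equation}

To prove this, set $\xi=X/\bar x$ and take any two points $x'=y\bar x$ and $x=\bar y\bar x$. Let $f=1/(e^{y-\xi}+1)$, $\bar f=1/(e^{\bar y+\xi}+1)$, $v=1-f$, $\bar v=1-\bar f$, and
\[
w=\partial_\xi(\xi f)=f(1+\xi v),\qquad \bar w=-\partial_\xi(\bar f/\xi)=\bar f(1+\xi\bar v)/\xi^2 .
\]
Then $\epsilon(x')=\int_{\xi_2}^{\xi_3}w\,d\xi\big/\!\int_{\xi_1}^{\xi_4}w\,d\xi$, and $\bar\epsilon(x)$ is the same expression with $\bar w$. The ratio $\bar w/w$ decreases with $\xi$, because
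\begin{align*}
1+\partial_\xi\ln w&=\frac{1+2v+2\xi v^2}{1+\xi v}>0,\\
1+\partial_\xi\ln\bar w&=\bar f-\frac2\xi+\frac{\bar v(1+\xi\bar f)}{1+\xi\bar v}<2\bar f-\frac1\xi<0 .
\end{align*}
Put $\zeta=\xi_1+1\ge3$. By (\ref{region}), $\xi_3\le\zeta$ and $\xi_4\ge\zeta+1$, so this monotonicity gives
\begin{equation}
\frac{\bar\epsilon(x)}{\epsilon(x')}\ge\frac{\bar w(\zeta)}{w(\zeta)}\,
\frac{\int_{\zeta-1}^{\zeta+1}w\,d\xi}{\int_{\zeta-1}^{\zeta+1}\bar w\,d\xi}
=\Big(1-\frac1{\zeta^2}\Big)\frac{J(\bar v)}{J(v)} .
\label{compare}
\end{equation}
In the last step the integrals are done with the primitives $\xi f$ and $-\bar f/\xi$, the values $v,\bar v$ are taken at $\xi=\zeta$, and
\[
J(v)=\frac{1+\zeta v}{1+\sigma v}\,\big[1+\kappa v(1-v)\big],\qquad
\kappa=2(\cosh1-1),\quad \sigma=\zeta\sinh1+\frac\kappa2 .
\]
One has
\[
\frac{J(v)}{J(1)}=\Big[1+\frac{\sigma-\zeta}{1+\zeta}\,\frac{1-v}{1+\sigma v}\Big]\big[1+\kappa v(1-v)\big].
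\]
For $\zeta\ge3$ this lies between 1 and
\[
G(v)=\Big[1+0.27\,\frac{1-v}{1+4v}\Big]\big[1+1.09\,v(1-v)\big].
\]
The function $G$ decreases for $v\ge\frac12$. For $v\le\frac12$, expanding gives
\[
(1+4v)(1.36-G)\ge4v(v-0.34)^2+0.09-0.14v>0 .
\]
So $G<1.36$, and (\ref{compare}) yields $\bar\epsilon(x)>\frac{8}{9\times1.36}\,\epsilon(x')>0.65\,\epsilon(x')$.

We must also compare $\bar\epsilon$ at two points. We have $e^{\bar y}\bar w=e^{-\xi}\xi^{-2}\bar v(1+\xi\bar v)$, where $\bar v$ increases with $\bar y$ and lies in $(0.88,1)$ for $\xi\ge2$. Lowering $\bar y$ thus multiplies $e^{\bar y}\bar w$ by a factor between $0.88^2$ and 1. Hence $\bar\epsilon(x)>0.77\,\bar\epsilon(x')$ for all $x,x'$.

By (\ref{charges}), the mean of $\epsilon$ and $\bar\epsilon$, taken with the positive weights $\varphi_4-\varphi_1$ and $\bar\varphi_1-\bar\varphi_4$, equals $(g_A-1)/(g_A+1)$. The two comparisons therefore give
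\[
\bar\epsilon(x)>0.65\,\frac{g_A-1}{g_A+1}>0.0785,
\]
that is, $\bar R(x,Q_0^2)>1.17$. Since $\tilde V_0>V_0$, Eq.~(\ref{solution}) implies $\tilde W-W>0.17\,U\otimes{\cal C}\otimes W_0$. Term by term ${\cal S}\le{\cal C}\otimes\eta k$, so also $W\le(1+\theta)\,U\otimes{\cal C}\otimes W_0$. This proves (C).

To see the size of $\theta$, take the unpolarized input of Ref.~\cite{bbs}, where $A=1.74938$, $\bar A=1.90801$, $b=0.40962$ and $\bar b=2b$. The function $e^{\bar y}\bar w$ is smallest at $\bar y=0$ and $\bar\epsilon<0.0216$, so
\[
xW_0=x(1-\bar\epsilon)(\bar\varphi_1-\bar\varphi_4)\ge0.709\,x^{2b}e^{-x/\bar x}.
\]
This bound is log-concave and exceeds $0.0147$ at both ends of $[0.01,0.25]$. On the other hand $xV_0<x\varphi_4<AX_4<0.807$, and $\hat k(1)=\frac{13}4-\frac{\pi^2}2+2\zeta_3<0.72$, with $\zeta_3=1.202\ldots$ \cite{cfp,bkm}. Hence $x\,(k\otimes V_0)<0.582$, and $k\otimes V_0<40\,W_0$ on that interval. For $x\ge0.25$ we use $xV_0<0.807x^be^{(X_4-x)/\bar x}$, $k\le\ell^2$ and $e^\ell\ge1+\ell$ in the convolution, and find
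\[
(k\otimes V_0)/W_0<240\,x^{-b}(1-b+x/\bar x)^{-3}<15 .
\]
For $\alpha_s(Q_0^2)\le0.32$ it follows that $\theta(0.01)<0.13$. Any parameter set that meets the hypotheses of (C), and retains this bound on its unpolarized asymmetries, must then have
\begin{equation}
\Delta\bar u-\Delta\bar d>1.15\,(\bar d-\bar u)\qquad(x\ge0.01,\ Q^2\ge Q_0^2).
\end{equation}
This replaces the approximate equality of Refs.~\cite{bbs,bs15}, and it applies directly at $Q^2=M_W^2$. Whether such a set describes the data equally well can only be decided by a new fit.\\

The individual antiquark helicities mix with the singlet, and they behave differently.

\medskip\noindent
{\bf (D)} {\it For the input of Ref.~\cite{bbs}, where $\Delta\bar u>0$ for all $x$, there is a $Q_1^2>Q_0^2$ such that, for every $Q_0^2<Q^2<Q_1^2$, the NLO distribution $\Delta\bar u(x,Q^2)$ takes negative values at arbitrarily small $x$.}

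\medskip
The evolution equation is \cite{pol}
\[
\partial_t\Delta\bar u=P\otimes\Delta\bar u+K\otimes\Delta u+\tfrac23a^2\,\omega\otimes\Delta\Sigma+\frac1{2n_f}\Delta P_{qg}\otimes\Delta G,
\]
where $\Delta\Sigma$ is the quark singlet and $\omega=1-x-(1-3x)\ln x-(1+x)\ln^2x$. In this input $\Delta G=0$, and the antiquark and strange helicity distributions are $O(x^{2b-1})$. The rightmost singularity of the Mellin transforms is therefore a simple pole at $N_0=1-b$, present only for $\Delta u$ and $\Delta d$. Its residues are
\[
\rho_u=\frac{AX_4}{1+\tau_4}-\frac{AX_2}{1+\tau_2}\simeq0.1733A,\qquad
\rho_d=\frac{AX_1}{1+\tau_1}-\frac{AX_3}{1+\tau_3}\simeq-0.0811A .
\]
The moments of all the polarized kernels converge for ${\rm Re}\,N>0$. The evolved transforms thus converge for $N>N_0$, and their residues obey the evolution equations at $N=N_0$. By (\ref{signs}), $\hat k(N_0)\le2/N_0^3<9.72$, while
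\[
\hat\omega(N_0)=\frac1{N_0}-\frac1{N_0+1}+\frac1{N_0^2}-\frac3{(N_0+1)^2}-\frac2{N_0^3}-\frac2{(N_0+1)^3}<-7.46 .
\]
The residue $\bar\rho$ for $\Delta\bar u$ vanishes at $Q_0^2$, and there
\[
\partial_t\bar\rho=a^2\left[\tfrac29\hat k(N_0)\rho_u+\tfrac23\hat\omega(N_0)(\rho_u+\rho_d)\right]<-0.08\,a^2A .
\]
So $\bar\rho<0$ on an interval above $Q_0^2$, where $\int_0^1x^{N-1}\Delta\bar u\,dx\to-\infty$ as $N\downarrow N_0$. The contribution of any interval $[x_0,1]$ with $x_0>0$ stays bounded, which proves (D). The argument does not locate the sign change, which may lie far below the measured range.\\

Finally, (A) has a weaker counterpart at the next order, for fixed $n_f$. The system (\ref{system}) keeps its form at three loops, where the correction to $(1-x)P$ is bounded, and that to $K$ is integrable, on any interval $[x_0,1)$ with $x_0>0$ \cite{mvv}. Only this interval enters the evolution for $x\ge x_0$. For small enough $\alpha_s(Q_0^2)$ we then have $P>0$ there, and $\int_{t_0}^\infty dt\int_{x_0}^1|K|\,dx=O(\alpha_s(Q_0^2))$. The four input functions in the proof of (A) are continuous and strictly positive on $[x_0,1]$, so the parentheses in (\ref{solution}), with $\eta k$ replaced by $\int K\,dt$, stay positive. For each parameter set allowed in (A) and each $x_0$, the inequalities (\ref{main}) therefore hold for $x_0\le x<1$ and all $Q^2\ge Q_0^2$, provided $\alpha_s(Q_0^2)$ is below a threshold. We have not determined this threshold, so at the physical coupling our results are established at NLO only.

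\end{document}
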